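# CHARACTERIZATION OF ARBITRAGE-FREE MARKETS WITH CONVEX CONSTRAINTS, JUMPS AND ARBITRARILY MANY ASSETS

Claude

*Autonomous unpublished manuscript*

Strasser [*Ann. Appl. Probab.* **15** (2005) 116–124] showed that a continuous semimartingale is free of arbitrage iff it admits an absolutely continuous local martingale measure after every stopping time. Our first main result, Theorem 2.1, is a criterion of this form for every closed, predictably convex set of semimartingales. Trading may thus be subject to convex constraints, prices may jump, and the number of assets is unrestricted. Martingale measures are replaced by quasi-separating measures. This cannot be avoided, even for one continuous asset with position limits.

Our second main result, Theorem 2.5, shows that the quantifier over stopping times cannot be eliminated. Already within a simple family of continuous models, the arbitrage-free ones form a set that is not analytic.

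**1. Introduction.** The fundamental theorem of Delbaen and Schachermayer (1994) assumes two things: the no-arbitrage property (NA-property), and boundedness in probability of the gains attainable with bounded risk. So do its extensions to abstract sets of wealth processes by Kabanov (1997) and to large markets by Cuchiero, Klein and Teichmann (2016).

Less is known about the NA-property alone. For continuous semimartingales, Delbaen and Schachermayer (1995) derived from it an absolutely continuous local martingale measure. Necessary and sufficient conditions were found by Levental and Skorohod (1995) in a Brownian setting, by Strasser (2005) for finitely many continuous assets, and by Kabanov and Stricker (2005) for countably many. See Fontana (2015) and Criens and Urusov (2024) for later work. These criteria concern continuous prices and strategies that can be scaled up at will. We need neither assumption.

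Several ideas are borrowed. Conditioning on the absence of an explosion, and converting an explosion just after a stopping time into an arbitrage, go back to Delbaen and Schachermayer (1995). The use of Hahn decompositions of drifts and of the Krein–Šmulian theorem follows Delbaen and Schachermayer (1994). Splitting off a singular part from a sequence of semimartingales is in the spirit of Delbaen and Schachermayer (1999). The mean-variance trade-off is not available in our setting, and Lemma 3.2 takes its place.

Let $(\Omega,\mathcal F_T,P;\mathbf F)$ be a stochastic base with finite horizon $T$ satisfying the usual conditions. Stopping times take values in $[0,T]\cup\{\infty\}$, stochastic intervals are subsets of $\Omega\times[0,T]$, and $X^\tau$ is $X$ stopped at $\tau$. Increasing processes are càdlàg, finite and null at zero. The space $\mathcal S$ of real semimartingales null at zero is complete for the Emery metric
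$$\|X\|=\sup\Big\{E\big[1\wedge\sup_t|(h\cdot X)_t|\big]:h\text{ predictable},\ |h|\le1\Big\}.$$
Its topology is invariant under equivalent changes of measure.

A *market* is a set $\mathcal X\subseteq\mathcal S$ containing $0$ with the following two properties.

(M1) If $X,Y\in\mathcal X$ and $h$ is predictable with $0\le h\le1$, then $h\cdot X+(1-h)\cdot Y\in\mathcal X$.

(M2) For every $c>0$, the set $\mathcal X^c:=\{X\in\mathcal X:\Delta X\ge-c\}$ is closed in $\mathcal S$.

Property (M1) is the predictable convexity of Föllmer and Kramkov (1997). By induction, $\mathcal X$ and $\mathcal X^c$ are stable under finite sums $\sum h^i\cdot X^i$ with predictable $h^i\ge0$, $\sum h^i\le1$. In particular, they are stable under stopping.

The stochastic integrals of an $\mathbb R^d$-valued semimartingale form a market [Mémin (1980)]. More generally, take any family of semimartingales and any predictable convex constraint on the holdings that permits holding nothing. The closure in $\mathcal S$ of the gains from trading finitely many of the assets is then a market. Czichowsky and Schweizer (2011) determine when, in finite dimension, the closure adds nothing.

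We call $X\in\mathcal X$ *admissible* if it is bounded below by a constant. The market satisfies the NA-property if, for all admissible $X$,
$$X_T\ge0\quad\Longrightarrow\quad X_T=0.\tag{NA}$$
For a stopping time $\sigma$, the market starting at $\sigma$ is
$${}^\sigma\mathcal X:=\{X\in\mathcal X:X=0\text{ on }[\![0,\sigma[\![\}.$$
It satisfies (M1) and (M2). A jump at $\sigma$ is allowed. If all elements of $\mathcal X$ are continuous, then ${}^\sigma\mathcal X=\{X-X^\sigma:X\in\mathcal X\}$.

A probability $Q\ll P$ is *separating* for a market if $E_Q X_T\le0$ for all admissible $X$. We call $Q$ *quasi-separating* if, for every finite random variable $w\ge0$, there are $Z_n\in L^1_+(Q)$ such that $Z_n\to\infty$ $Q$-a.s. and
$$E_Q[Z_nX_T]\le1\qquad\text{for all admissible }X\text{ with }\sup_t\Delta X_t\le w.\tag{1.1}$$
A separating measure is quasi-separating, with $Z_n=n$. For continuous markets, $w$ plays no role.

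Finally, $\zeta(Q)$ denotes the first time at which the density process of $Q$ vanishes. For $\sigma\le T$, we have $Q\sim P$ on $\mathcal F_\sigma$ iff $\zeta(Q)>\sigma$ a.s.

**2. Main results.** Our first result requires nothing beyond (M1) and (M2).

THEOREM 2.1. *For any market $\mathcal X$, the following are equivalent:*

1. *$\mathcal X$ satisfies the NA-property.*
2. *For every stopping time $\sigma\le T$, the market ${}^\sigma\mathcal X$ has a quasi-separating measure ${}^\sigma Q\ll P$ that is equivalent to $P$ on $\mathcal F_\sigma$.*
3. *There are a countable ordinal $\gamma$, increasing predictable times $(\sigma_\beta)_{\beta\le\gamma}$, and quasi-separating measures $Q_\beta$ for ${}^{\sigma_\beta}\mathcal X$, $\beta<\gamma$, such that*
$$\sigma_0=0,\qquad\sigma_{\beta+1}=\zeta(Q_\beta),\qquad\sigma_\beta=\sup_{\beta'<\beta}\sigma_{\beta'}\ \text{ for limit }\beta,\qquad\sigma_\gamma=\infty.$$

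For scalable strategies whose upward jumps are controlled by their downward jumps, the criterion takes its classical form.

COROLLARY 2.2. *Suppose that $\mathcal X$ is a cone and that there is a finite random variable $w_0\ge 0$ with $\sup_t\Delta X_t\le w_0$ for all $X\in\mathcal X^1$. Then Theorem 2.1 holds with separating measures in place of quasi-separating ones.*

For unconstrained trading in continuous assets, one may take $w_0=0$, and the separating measures are the local martingale measures. Hence Corollary 2.2 contains Theorem 2.1 of Strasser (2005) and extends it to arbitrary families of continuous assets under cone constraints.

The proof also yields a superhedging duality under the NA-property alone. Let $\alpha_w(Q)$ be the supremum of $E_QX_T$ over all admissible $X$ with $\sup_t\Delta X_t\le w$.

COROLLARY 2.3. *If $\mathcal X$ satisfies the NA-property, then for every $f\in L^\infty$,*
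$$\inf\{x:x+X_T\ge f\text{ for some admissible }X\in\mathcal X\}=\inf_w\,\sup_{Q\ll P}\big(E_Qf-\alpha_w(Q)\big).$$

Neither hypothesis of Corollary 2.2 can be dropped.

PROPOSITION 2.4. *There are markets that satisfy the NA-property and have no separating measure $Q\ll P$, of each of the following forms:*

(a) *$\{H\cdot S:|H|\le1\}$, with $S$ a real continuous semimartingale;*

(b) *$\{H\cdot S:H\in L(S)\}$, with $S$ a real bounded process of finite variation.*

Strasser (2005) mentions a version of the Delbaen–Schachermayer implication for discontinuous prices, due to Kabanov and Stricker. By (b), any such version needs additional hypotheses.

We now ask whether the family of stopping times can be dispensed with. Let $T=1$, let $W$ be a Brownian motion, and let $\eta$ be an independent exponential time. Use the augmented filtration generated by $W$ and $1_{\{\eta\le t\}}$. For deterministic $\lambda\in L^1[0,1]$, consider unconstrained trading in
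$$S^\lambda_t=W_{t\wedge\eta}+\int_0^{t\wedge\eta}\lambda(s)\,ds.$$

THEOREM 2.5. *The set $\mathcal N$ of all $\lambda\in L^1[0,1]$ for which $S^\lambda$ satisfies the NA-property is coanalytic but not analytic. Moreover, for every countable ordinal $\kappa$ there is $\lambda\in\mathcal N$ for which assertion 3 of Theorem 2.1 forces $\gamma\ge\kappa$.*

Thus no criterion of the form "there is a point $z$ of a Polish space such that $(\lambda,z)$ satisfies a given Borel condition" characterizes the NA-property. The existence of martingale densities $z\in L^1(P)^{\mathbb N}$ after a fixed countable family of stopping times is of this form. No such family suffices, therefore, even in the setting of Strasser (2005).

**3. Proof of the main results.** The sufficiency parts rest on a variant of Strasser's Lemma 3.1.

LEMMA 3.1. *Let $Q$ be quasi-separating for a market $\mathcal X$. If $X\in\mathcal X$ is admissible and $X_T\ge0$, then $X=0$ on $[\![0,\zeta(Q)[\![$.*

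PROOF. Fatou's lemma and (1.1) with $w=\sup_t\Delta X_t$ give $X_T=0$ $Q$-a.s. Fix $t$. The processes
$$X-1_{\{X_t>0\}}(X-X^t)\qquad\text{and}\qquad1_{\{X_t<0\}}(X-X^t)$$
are admissible elements of $\mathcal X$, with terminal values at least $X_t^+$ and $X_t^-$, respectively. Applying the first observation to them gives $X_t=0$ $Q$-a.s., that is, $P$-a.s. on $\{t<\zeta(Q)\}$. Right-continuity completes the proof. □

For necessity, we locate the first time at which unbounded and almost riskless gains become available. Say that $\mathcal X$ is *calm up to* $\tau$ if $(A^n_\tau)$ is bounded in probability whenever

- $Y^n\in\mathcal X^c$ for some fixed $c$,
- the $A^n$ are predictable and increasing, and
- $\|Y^n-A^n\|\to0$.

For $\tau=T$, we simply say *calm*.

LEMMA 3.2. *Let $\mathcal X$ satisfy the NA-property. There are a predictable time $\zeta>0$, increasing stopping times $\tau_k\le T$ with $\tau_k<\zeta$ and $\bigcup_k[\![0,\tau_k]\!]=[\![0,\zeta[\![$, and a process $V\ge-1$ on $[\![0,\zeta[\![$, such that:*

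(i) *$\mathcal X$ is calm up to every $\tau_k$;*

(ii) *$V^{\tau_k}\in\mathcal X$ for all $k$, and $V_t\to\infty$ as $t\uparrow\zeta$ on $\{\zeta\le T\}$.*

PROOF. *Step 1: Definition of $\zeta$.* Call $(Y^n,A^n)_n$ a *drift series* if the $A^n$ are predictable and increasing, $\sum\|Y^n-A^n\|<\infty$, and $Y^n\in c_n\mathcal X^1$ with $c_n>0$, $\sum c_n\le1$. Its explosion time is $\inf\{t:\sum_nA^n_t=\infty\}$.

Countably many drift series can be merged into one. Multiply the $j$th by $2^{-j}$ and delete finitely many of its terms, so that its errors $\|Y^n-A^n\|$ sum to at most $2^{-j}$. The merged series explodes no later than any of the given ones. Hence the essential infimum $\zeta$ of all explosion times is attained. Fix a series attaining it, and put $A=\sum A^n$ and $\mu=\sum dA^n$.

The market is calm up to any $\tau\le T$ with $\tau<\zeta$. Otherwise, there are $c\ge1$, $\delta>0$ and pairs $(\tilde Y^n,\tilde A^n)$ as in the definition of calmness with
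$$\|\tilde Y^n-\tilde A^n\|\le2^{-n},\qquad P(\tilde A^n_\tau\ge2^n)\ge\delta.$$
Multiplying the $n$th pair by $2^{-n}/c$ gives a drift series that has exploded by time $\tau$ with probability at least $\delta$. This contradicts the minimality of $\zeta$.

*Step 2: Extracting a bounded gain.* Let $J$ be a predictable set and $\varepsilon>0$. There are $U\in\mathcal X^1$ and a predictable increasing $B\le1$ with $U=1_J\cdot U$, $B=1_J\cdot B$ and
$$\|U-B\|\le\varepsilon,\qquad P(\mu(J)=\infty,\ B_T<1)\le\varepsilon.\tag{3.1}$$
Indeed, put $B'=\sum_{n=m}^{m'}1_J\cdot A^n$, choosing first $m$ and then $m'$ large. Write $B:=B'\wedge1=h\cdot B'$ with $h$ predictable and $0\le h\le1$. Then take $U=(h1_J)\cdot\sum_{n=m}^{m'}Y^n$.

*Step 3: $\mu$ has no infinite atom.* The jumps of the $A^n$ are exhausted by countably many predictable times. Suppose that $\mu(\{\rho\})=\infty$ with positive probability for one of them. This event belongs to $\mathcal F_{\rho-}$, so we may set $\rho=\infty$ outside it. Apply (3.1) to $J=[\![\rho]\!]$ and let $\varepsilon\to0$. By (M2), $1_{[\![\rho,T]\!]}\in\mathcal X$, which contradicts (NA).

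*Step 4: $A_\zeta=\infty$ on $\{\zeta\le T\}$.* This is clear on $\{\zeta=T\}$. Suppose that $\Omega'=\{\zeta<T,\ A_\zeta<\infty\}$ has positive probability. Let $\rho=\zeta$ on $\Omega'$ and $\rho=\infty$ elsewhere. On $\Omega'$, we have $\mu(]\rho,\rho+t])=\infty$ for all $t>0$.

Starting from $t_1=T$, apply (3.1) to $]\!]\rho,\rho+t_k]\!]$ with $\varepsilon=2^{-k-1}$. Then discard an initial piece $]\!]\rho,\rho+t_{k+1}]\!]$, where $t_{k+1}\in\,]0,t_k/2[$ is small. By right-continuity, we obtain $U^k\in\mathcal X^1$ and predictable increasing $B^k\le1$, both carried by $J_k=\,]\!]\rho+t_{k+1},\rho+t_k]\!]$, with
$$\|U^k-B^k\|\le2^{-k},\qquad P(\Omega',\ B^k_T<1/2)\le2^{-k}.$$
Stop both processes when $U^k$ first becomes $\le-1$, so that $U^k\ge-2$. We have $\sup_t|U^k_t-B^k_t|\to0$ a.s., so on almost every path the stopping affects only finitely many $k$. By the Borel–Cantelli lemma, the events
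$$\Omega_k=\Omega'\cap\{U^j_T\ge1/4\text{ for all }j>k\}$$
increase to $\Omega'$ a.s. Moreover, $\Omega_k$ is known at the left endpoint of $J_k$. With $q=16/17$, put
$$X=\sum_kq^k1_{\Omega_k}U^k.$$
The $J_k$ are disjoint, so the partial sums lie in $\mathcal X^1$. The series converges in $\mathcal S$, because $\sum\|U^k-B^k\|<\infty$ and $\sum q^kB^k_T<\infty$. Hence $X\in\mathcal X$.

On $\Omega_k$, the value of $X$ at the left endpoint of $J_k$ is at least $\frac14\sum_{j>k}q^j=4q^k$. Thus $X\ge2q^k$ throughout $J_k$. Outside $\Omega_k$, the process $X$ is constant from that endpoint on. It follows that $X\ge0$ and that $X_T>0$ on $\Omega'$, contradicting (NA).

*Step 5: Construction of $V$.* By Steps 3 and 4, $\zeta>0$ and $A_t\uparrow\infty$ as $t\uparrow\zeta$ on $\{\zeta\le T\}$. Also, $[\![\zeta,T]\!]=\{A=\infty\}$ is predictable. Let $(\zeta_k)$ announce $\zeta$, and put $\tau_k=\zeta_k\wedge T$. Step 1 gives (i).

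Let $N=\sum(Y^n-A^n)\in\mathcal S$ and $Y=N+A$ on $[\![0,\zeta[\![$. By (M2), $Y^{\tau_k}\in\mathcal X^1$. Each path of $Y$ is bounded below, and $Y_t\to\infty$ as $t\uparrow\zeta$ on $\{\zeta\le T\}$. Put
$$\theta_0=0,\qquad\theta_{i+1}=\inf\{t>\theta_i:t<\zeta,\ Y_t\le Y_{\theta_i}-1\}.$$
On each path, only finitely many $\theta_i$ are finite, and $Y^{\theta_{i+1}}-Y^{\theta_i}\ge-2$. Therefore
$$V=\sum_{i\ge0}2^{-i-2}(Y^{\theta_{i+1}}-Y^{\theta_i})$$
satisfies $V\ge-1$ and (ii). □

Keep this notation and put $G=\{\zeta=\infty\}$. Let $\mathcal Y$ be the set of processes $X$ on $[\![0,\zeta[\![$ such that $X^{\tau_k}\in\mathcal X$ for all $k$. It contains $V$ and the restrictions of all elements of $\mathcal X$. We shall use the following fact:

(3.2) If $X\in\mathcal Y$, if $\theta\le T$ is a stopping time with $\theta<\zeta$, and if $X\ge-c$ and $X\le b$ on $[\![0,\theta[\![$ with $X_\theta\ge -c$, for constants $b,c>0$, then $X^\theta\in\mathcal X$.

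Indeed, $X^{\theta\wedge\tau_k}\in\mathcal X^{b+c}$ equals $X^\theta$ on events whose probability tends to one, so (M2) applies.

LEMMA 3.3. *We have $P(G)>0$, and $R:=P(\cdot\mid G)$ satisfies $\zeta(R)=\zeta$. Under $R$, the set $\mathcal Y$ is a calm market with the NA-property. If $X\in\mathcal Y$ is admissible and $X_T\ge-a$ $R$-a.s. for some $a\ge0$, then $X\ge-a$.*

PROOF. Let $X\in\mathcal Y$ be bounded below. Let $\tau\le\tau_k$ be a stopping time, $\Gamma\in\mathcal F_\tau$ and $\delta>0$. We claim that
$$X_T-X_\tau\ge\delta\ \text{ a.s. on }\Gamma\cap G\quad\Longrightarrow\quad P(\Gamma)=0.\tag{3.3}$$
Suppose not. Shrink $\Gamma$ so that $X_\tau,V_\tau\le m$ on it, and choose $\varepsilon\in\,]0,1[$ with $\varepsilon(m+1)<\delta$. The process
$$U=\tfrac12\big(1_\Gamma1_{]\!]\tau,T]\!]}\big)\cdot(X+\varepsilon V)\in\mathcal Y$$
is bounded below. It has $U_T>0$ on $\Gamma\cap G$, and it tends to infinity as $t\uparrow\zeta$ on $\Gamma\setminus G$. Let $\theta=\inf\{t:U_t\ge1\}\wedge T$ on $\Gamma$, and $\theta=\tau$ elsewhere. Then $\theta<\zeta$, and by (3.2) the process $U^\theta$ is an arbitrage in $\mathcal X$. This proves (3.3).

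Taking $X=0$ shows that no event in $\mathcal F_{\tau_k}$ of positive probability is a.s. disjoint from $G$. Hence $P(G)>0$ and $R\sim P$ on every $\mathcal F_{\tau_k}$. Since $G\in\mathcal F_\zeta$, this gives $\zeta(R)=\zeta$.

Augment the filtration by the $R$-null sets. Each process that is predictable for the augmented filtration is $R$-indistinguishable from an $\mathbf F$-predictable one. On $\mathcal F_{\tau_k}$, the measure $R$ agrees with the measure of density $P(G\mid\mathcal F_{\tau_k})/P(G)$, which is equivalent to $P$. So for processes stopped at $\tau_k$, the following are the same under $R$ and $P$: almost sure inequalities, the semimartingale property, stochastic integrals, and convergence in $\mathcal S$. As $R(\tau_k=T)\to1$, properties (M1), (M2) and calmness pass to $\mathcal Y$.

The last assertion follows from (3.3) with $\tau=t\wedge\tau_k$ and $\Gamma=\{X_\tau\le-a-\delta\}$. For $a=0$, it gives $X^{\tau_k}\ge0$, and (NA) for $\mathcal X$ yields $X=0$. Thus $\mathcal Y$ has the NA-property. □

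Next comes a compactness result. A *forward convex combination* of $(x_n)$ is a sequence $\tilde x_n\in\operatorname{conv}(x_n,x_{n+1},\dots)$. We use three standard facts about such combinations.

- A bounded sequence in a Hilbert space has one that converges in norm.
- A bounded sequence in $L^1$ has one that converges a.e. to an integrable limit (Komlós' theorem).
- A sequence of nonnegative random variables whose convex hull is bounded in probability has one that converges a.s. to a finite limit [Delbaen and Schachermayer (1994), Lemma A1.1].

LEMMA 3.4. *Let $\mathcal X$ be a calm market and $w\ge0$ a finite random variable. Suppose that $X^n\in\mathcal X^c$, $\Delta X^n\le w$, and $\xi:=\sup_{n,t}|X^n_t|<\infty$ a.s. Then there are a forward convex combination $(\tilde X^n)$ and $X\in\mathcal X$ such that, almost surely, $\Delta X\le w$ and $\limsup_n\tilde X^n_t\le X_t$ for all $t$.*

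PROOF. The hypotheses are preserved by forward convex combinations. After an equivalent change of measure, $\xi\in L^2$. Put
$$L_t=E[\xi\mid\mathcal F_t],\qquad L^*=\sup_tL_t\in L^2,\qquad\rho_m=\inf\{t:L_t\ge m\}\wedge T.$$
Each $X^n$ has a canonical decomposition $M^n+A^n$, where $M^n$ is locally square integrable and $|\Delta A^n|\le2L^*$. Choose a bounded predictable increasing process $F$ with $dA^n\ll dF$ and $d\langle M^n\rangle\ll dF$ for all $n$. Let $\nu=P\otimes dF$ on the predictable $\sigma$-field. Write $A^n=a^n\cdot F$ and put $B^n=(a^n)^+\cdot F$.

*Step 1: An estimate.* There are constants $C_m$ such that, for all $n$ and all stopping times $\theta\le\rho_m$,
$$E\big[\langle M^n\rangle_\theta+(|a^n|\cdot F)_\theta\big]\le C_m(1+EB^n_\theta).\tag{3.4}$$
By localization and monotone convergence, we may assume that, up to $\theta$, the process $M^n$ is a square integrable martingale and $A^n$ has bounded variation. Since $EX^n_\theta=EA^n_\theta$, we get
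$$E(|a^n|\cdot F)_\theta\le2EB^n_\theta+E\xi.$$
Moreover, $[X^n]=(X^n)^2-2X^n_-\cdot X^n$ and $|X^n_-|\le m$ on $]\!]0,\theta]\!]$. Hence
$$E\langle M^n\rangle_\theta\le E[X^n]_\theta\le E\xi^2+2m\,E(|a^n|\cdot F)_\theta.$$
These two inequalities give (3.4).

*Step 2: The convex hull of $(B^n_T)$ is bounded in probability.* Otherwise, there is $\delta>0$ such that, for each $j$, some convex combination $B=\sum\lambda_nB^n$ has $P(B_T\ge j^4)\ge2\delta$. Write
$$U=\sum\lambda_n1_{\{a^n>0\}}\cdot X^n=N+B\in\mathcal X^c,$$
where $N$ is the local martingale part. Fix $m$ with $P(L^*\ge m)\le\delta$, and let $\theta=\rho_m\wedge\inf\{t:B_t\ge j^4\}$. Convexity and (3.4) yield
$$E\langle N\rangle_\theta\le C_m(1+EB_\theta)\le C_m(1+j^4+2EL^*).$$
Therefore $\|j^{-3}U^\theta-j^{-3}B^\theta\|\to0$ as $j\to\infty$. But $P(j^{-3}B_\theta\ge j)\ge\delta$, which contradicts calmness.

*Step 3: The limit.* By Step 2 and convexity of $a\mapsto a^+$, we may pass to a forward convex combination for which $\sup_nB^n_T<\infty$ a.s. The estimate (3.4) remains valid. The stopping times
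$$\theta_m=\rho_m\wedge\inf\{t:\sup_nB^n_t>m\}$$
increase and eventually equal $T$, and $B^n_{\theta_m}\le m+2L^*$.

Put $\theta_0=0$ and $\phi=\sum_m\varepsilon_m1_{]\!]\theta_{m-1},\theta_m]\!]}$. By (3.4), for sufficiently small $\varepsilon_m>0$, the martingales $\phi\cdot M^n$ are bounded in $\mathcal H^2$ and the functions $\phi a^n$ are bounded in $L^1(\nu)$. Note that $1/\phi$ is locally bounded. After further forward convex combinations, we thus have
$$M^n\to M\ \text{ in }\mathcal S,\qquad a^n\to a\quad\nu\text{-a.e.}$$
Here $M$ is a locally square integrable martingale with $d\langle M\rangle\ll dF$, and $(|a|\cdot F)_T<\infty$. Define
$$X=M+a\cdot F,\qquad J_n=\{|a^n-a|>1\}.$$
Since $1_{J_n}\to0$ $\nu$-a.e., dominated convergence gives
$$1_{J_n}\cdot M^n\to0,\qquad1_{J_n^c}\cdot X^n\to X\qquad\text{in }\mathcal S.\tag{3.5}$$
Consequently, $X\in\mathcal X^c$ and $\Delta X\le w$.

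*Step 4: The remainder.* We show that $(1_{J_n}\cdot B^n)_T\to0$ in probability. Let $I_n=J_n\cap\{a^n>0\}$, so that $\nu(I_n)\to0$. If the claim fails, there are $\delta>0$ and a subsequence, which we relabel, with
$$P\big((1_{I_n}\cdot B^n)_T\ge2\delta\big)\ge2\delta,\qquad\|1_{I_n}\cdot M^n\|\le2^{-n}.$$
For fixed $n$, we have $(1_I\cdot B^n)_T\to0$ in probability as $\nu(I)\to0$. Thinning the subsequence, we can therefore arrange that the disjoint predictable sets $I'_n=I_n\setminus\bigcup_{j>n}I_j$ satisfy
$$P\big((1_{I'_n}\cdot B^n)_T\ge\delta\big)\ge\delta.$$
Then $\sum_n(1_{I'_n}\cdot B^n)_T=\infty$ with probability at least $\delta$.

By disjointness, $\sum_{n=j}^{j'}1_{I'_n}\cdot X^n\in\mathcal X^c$. This process lies within distance $2^{1-j}$ of the predictable increasing process $\sum_{n=j}^{j'}1_{I'_n}\cdot B^n$. For large $j'$, the terminal value of the latter exceeds $j$ with probability at least $\delta/2$. This contradicts calmness.

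Finally,
$$X^n\le1_{J_n^c}\cdot X^n+1_{J_n}\cdot M^n+1_{J_n}\cdot B^n.$$
By (3.5) and Step 4, the right-hand side converges to $X$ uniformly a.s. along a subsequence. □

Return to the market $\mathcal Y$ under $R$. For a finite random variable $w\ge0$, define the convex set
$$C_w=\{f\in L^\infty(R):f\le X_T\text{ for some admissible }X\in\mathcal Y\text{ with }\Delta X\le w\}.$$

LEMMA 3.5. *The set $C_w$ is weak\*-closed.*

PROOF. By the Krein–Šmulian theorem, a convex subset of $L^\infty$ is weak\*-closed if it contains the a.s. limits of its uniformly bounded sequences. So let $f_n\in C_w$, $|f_n|\le a$ with $a>0$, and $f_n\to f$ a.s. Choose corresponding processes $X^n$. By Lemma 3.3, $X^n\ge-a$.

Stop $X^n$ when it first becomes $\ge a$. We still have $X^n_T\ge f_n$, and now
$$-a\le X^n\le a+w,\qquad-2a\le\Delta X^n\le w.$$
Lemma 3.4, applied to $\mathcal Y$, gives $X\in\mathcal Y$ with $X\ge-a$, $\Delta X\le w$ and $X_T\ge f$. □

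PROOF OF THEOREM 2.1. *Necessity*: Assume (NA). We first show that $R$ is quasi-separating for $\mathcal X$. Fix $w$. The set
$$K_n=\{g/n:0\le g\le1,\ E_Rg\ge2^{-n}\}$$
is convex and weak\*-compact, and it is disjoint from $C_w$ by Lemma 3.3. Since $0\in C_w$, Lemma 3.5 and the Hahn–Banach theorem provide $Z_n\in L^1(R)$ with
$$\sup_{f\in C_w}E_R[Z_nf]<1=\min_{f\in K_n}E_R[Z_nf].$$
As $C_w\supseteq-L^\infty_+$, we have $Z_n\ge0$. Taking $f=X_T\wedge m$ and letting $m\to\infty$ gives (1.1). If $R(Z_n<n)\ge2^{-n}$, then $g=1_{\{Z_n<n\}}$ would contradict the value of the minimum. Hence $Z_n\to\infty$ $R$-a.s., by the Borel–Cantelli lemma.

Now let $\sigma$ be any stopping time and apply the whole construction to ${}^\sigma\mathcal X$. The corresponding process $V$ vanishes before $\sigma$ and tends to infinity as $t\uparrow\zeta$ on $\{\zeta\le T\}$. Thus $\zeta>\sigma$ on $\{\zeta\le T\}$. We obtain a quasi-separating measure ${}^\sigma Q$ for ${}^\sigma\mathcal X$ such that $\zeta({}^\sigma Q)$ is predictable, is at least $\sigma$, and exceeds $\sigma$ on $\{\sigma\le T\}$. This proves assertion 2.

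For assertion 3, use transfinite recursion with $Q_\beta={}^{\sigma_\beta}Q$. A countable supremum of predictable times is predictable. The numbers $Ee^{-\sigma_\beta}$ decrease strictly until $\sigma_\beta=\infty$ a.s., so this happens at a countable ordinal.

*Sufficiency*: Let $X$ be admissible with $X_T\ge0$. Under assertion 2, put $\sigma=\inf\{t:X_t\ne0\}\wedge T$. Then $X\in{}^\sigma\mathcal X$, and Lemma 3.1 gives $X=0$ on $[\![0,\zeta({}^\sigma Q)[\![$. Since $\zeta({}^\sigma Q)>\sigma$, this forces $\sigma=T$ and $X_T=0$.

Under assertion 3, Lemma 3.1 and transfinite induction show that $X\in{}^{\sigma_\beta}\mathcal X$ for all $\beta\le\gamma$. Hence $X=0$. □

PROOF OF COROLLARY 2.2. The hypotheses pass to each ${}^\sigma\mathcal X$, and $\zeta(Q)$ depends only on the equivalence class of $Q$. It therefore suffices to find a separating measure equivalent to $R$.

Consider the convex cone $C=\bigcup_wC_w$. The stopping argument of Lemma 3.5 shows that each $f\in C$ with $|f|\le a$ is dominated by $X_T$ for an admissible $X\in\mathcal Y$ with $\Delta X\ge-2a$. Such an $X$ satisfies $\Delta X\le2aw_0$. Thus $C$ and $C_{2aw_0}$ have the same intersection with the ball of radius $a$, and $C$ is weak\*-closed.

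Separate $C$ from $K_n$ as above. Since $C$ is a cone, we obtain $E_R[Z_nX_T]\le0$ for all admissible $X$. The probability whose $R$-density is proportional to $\sum_n2^{-n}Z_n/(1+E_RZ_n)$ is separating and equivalent to $R$. □

PROOF OF COROLLARY 2.3. If $x+X_T\ge f$ and $w=\sup_t\Delta X_t$, then $E_Qf-\alpha_w(Q)\le x$ for all $Q$. This gives the inequality "$\ge$".

Conversely, suppose that $E_Q(f-x)\le\alpha_w(Q)$ for some $w$ and all $Q\ll P$. For $Q\ll R$, we have $\alpha_w(Q)\le\sup_{g\in C_w}E_Qg$. By Lemma 3.5 and the Hahn–Banach theorem, $f-x\in C_w$. So some admissible $X\in\mathcal Y$ satisfies $X_T\ge f-x$ on $G$.

Let $b=\|f-x\|_\infty+1$ and $\varepsilon\in\,]0,1[$. Stop $(1-\varepsilon)X+\varepsilon V$ when it first becomes $\ge b$. On $\{\zeta\le T\}$, this happens before $\zeta$. By (3.2), the result is an admissible element of $\mathcal X$, and its terminal value is at least $f-x-\varepsilon b$. Let $\varepsilon\to0$. □

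PROOF OF PROPOSITION 2.4. (a) Let $dr=dW+dt/r$ with $r_0=1$, so that $r$ is a three-dimensional Bessel process. Put $S_t=r_t^2-t$, so that $dS=2r\,dr$. The set $\{H\cdot S:|H|\le1\}$ is a market: convergence in $\mathcal S$ implies convergence of the integrands in $P\otimes dt$-measure.

Under a separating measure, $S$ and hence $r$ would be local martingales. Then $r$ would be a Brownian motion that a.s. stays positive on $[0,T]$, which is impossible.

For $\varepsilon\in\,]0,1[$, let $Q_\varepsilon$ have density $\mathcal E(-(r^{-1}1_{\{r\ge\varepsilon\}})\cdot W)_T$. Under $Q_\varepsilon$, the drift of $r$ is $r^{-1}1_{\{r<\varepsilon\}}$ and that of $S$ is $2\cdot1_{\{r<\varepsilon\}}$. Hence every admissible $X$ satisfies
$$E_{Q_\varepsilon}X_T\le2E_{Q_\varepsilon}\int_0^T1_{\{r_t<\varepsilon\}}\,dt.$$
Let $\varphi(x)=x$ for $x\ge\varepsilon$ and $\varphi(x)=(\varepsilon^2+x^2)/(2\varepsilon)$ for $x<\varepsilon$. The drift of $\varphi(r)$ under $Q_\varepsilon$ is $\frac3{2\varepsilon}1_{\{r<\varepsilon\}}$, and $E_{Q_\varepsilon}r_T^2\le1+3T$. It follows that $E_{Q_\varepsilon}X_T\le c\varepsilon$, where $c$ depends only on $T$.

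On $\{\min_tr_t\ge\varepsilon\}$, we have $dQ_\varepsilon/dP=1/r_T$. Thus $Z_n=(n/c)\,dQ_{1/n}/dP\to\infty$ a.s., and $P$ itself is quasi-separating. Lemma 3.1 gives (NA).

(b) Define recursively
$$\Pi_n=\prod_{k<n}(1+e^{s_k}),\qquad\varepsilon_n=2^{-n}/\Pi_n,\qquad s_n=2^n\log(1/\varepsilon_n).$$
Let $\xi_1,\xi_2,\dots$ be independent. With probability $2^{-n}$, let $\xi_n=-1$; otherwise, let $\log\xi_n$ be uniform on $[0,s_n]$. Take $T=1$ and, in its augmented natural filtration,
$$S_t=\sum_{n:\,1/n\le t}2^{-n}e^{-s_n}\xi_n.$$
A separating measure $Q$ would satisfy $E_Q\xi_n=0$, hence $Q(\xi_n=-1)\ge1/2$ for all $n$. This is incompatible with $Q\ll P$.

Now let $X=H\cdot S$ with $X_1\ge0$, and put $x_n=X_{1/n}$. Then $x_n\to0$ and $x_n=x_{n+1}+h_n\xi_n$, where $(x_{n+1},h_n)$ is independent of $\xi_n$. The support of $\xi_n$ contains $\pm1$, so induction gives $|h_n|\le x_{n+1}$ for all $n$. Therefore $x_1\le\Pi_nx_n$. Conditioning on $h_n$, we find
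$$P(\varepsilon_n\le h_n\xi_n\le1)\le2^{-n}+\log(1/\varepsilon_n)/s_n=2^{1-n}.$$
Since $h_n\xi_n\to0$, the Borel–Cantelli lemma shows that $h_n\xi_n<\varepsilon_n$ eventually. For large $n$, then,
$$x_1\le\Pi_n\sum_{k\ge n}\varepsilon_k\le2^{1-n}.$$
Thus $X_1=0$, and (NA) holds. □

PROOF OF THEOREM 2.5. For any $Q\ll P$, Girsanov's theorem gives a predictable $\psi$ with $\int_0^1\psi_s^2\,ds<\infty$ $Q$-a.s. such that $W-\int\psi_s\,ds$ is a $Q$-local martingale [Jacod and Shiryaev (2003), Theorem III.3.24]. If $Q$ is separating for ${}^\sigma\mathcal X$, then $S^\lambda-(S^\lambda)^\sigma$ is a $Q$-local martingale. So $\psi=-\lambda$ on $]\!]\sigma,\eta\wedge1]\!]$, and
$$\int_0^11_{\{\sigma<s\le\eta\}}\lambda(s)^2\,ds<\infty\qquad Q\text{-a.s.}\tag{3.6}$$
We claim that $\lambda\in\mathcal N$ iff
$$\text{for every }t<1\text{ there is }b\in\,]t,1]\text{ with }\int_t^b\lambda(s)^2\,ds<\infty.\tag{3.7}$$
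Necessity follows from Corollary 2.2 and (3.6) with $\sigma=t$, since ${}^tQ(\eta>t)>0$.

Conversely, assume (3.7), and let $X$ be admissible with $X_1\ge0$. Let $t$ be the largest constant with $X^t=0$. Suppose that $t<1$, and choose $b$ as in (3.7). Let $Q$ have density proportional to
$$1_{\{\eta\le b\}}\,\mathcal E\big(-(\lambda1_{]t,b]})\cdot W\big)_1.$$
Under $Q$, the process $W+\int\lambda1_{]t,b]}\,ds$ is a Brownian motion independent of $\eta$, and $\eta\le b$. So $Q$ is separating for ${}^t\mathcal X$. Also $\zeta(Q)\ge b$, because $P(\eta\le b\mid\mathcal F_s)>0$ for $s<b$. Lemma 3.1 gives $X^b=0$, a contradiction. The claim follows, and the form of (3.7) shows that $\mathcal N$ is coanalytic.

Enumerate the rationals in $]0,1[$ as $(q_i)$. For a set $\Theta$ of such rationals, put
$$\lambda_\Theta(s)=\sum_{q_i\in\Theta}2^{-i}(q_i-s)^{-1/2}1_{\{s<q_i\}}.$$
The map $\Theta\mapsto\lambda_\Theta$ is continuous from the Cantor space into $L^1[0,1]$.

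If $\Theta$ contains a strictly decreasing sequence, then (3.7) fails at its limit. If $\Theta$ is well ordered, then for each $t<1$ some interval $]t,t+2h]$ misses $\Theta$, and $\lambda_\Theta$ is bounded on $]t,t+h]$. Thus $\lambda_\Theta\in\mathcal N$ iff $\Theta$ is well ordered. The well-ordered sets of rationals form a nonanalytic set [Kechris (1995), Sections 27 and 32]. Hence $\mathcal N$ is not analytic.

Finally, choose $\Theta$ of order type $\kappa$, and consider any family as in assertion 3 for $S^{\lambda_\Theta}$. This market is a cone of continuous processes, so scaling in (1.1) gives $E_{Q_\beta}[Z_nX_T]\le0$. As in the proof of Corollary 2.2, each $Q_\beta$ is then equivalent to a separating measure.

By (3.6), for $q\in\Theta$ the event $\{\sigma_\beta<q<\eta\}\in\mathcal F_q$ is $Q_\beta$-null. Hence $\sigma_{\beta+1}\le q$ a.s. on this event. On $\{\eta>1\}$, therefore, no successor step jumps over a point of $\Theta$. Neither does a limit step. So, almost surely on this event, every $q\in\Theta$ equals $\sigma_\beta$ for some $\beta<\gamma$. The least such $\beta$ is strictly increasing in $q$, and $\gamma\ge\kappa$ follows. □
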